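\documentclass[11pt,oneside,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,enumitem,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\stab}{stab}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ox}{\otimes}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ff}{\mathcal{F}}
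\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ww}{\mathcal{W}}

\begin{document}

\title[A Cuntz-Pimsner model for arbitrary graphs of groups]{A Cuntz-Pimsner model for arbitrary graphs of groups, and Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a Cuntz-Pimsner model for the $C^*$-algebra of an arbitrary graph of groups, with no local finiteness, nonsingularity or countability hypothesis. The model comes from one for graphs of $C^*$-algebras. It describes both full and reduced boundary crossed products, with coefficients, and gives an exact sequence for their $K$-theory. We then prove Poincar\'e duality in $KK$-theory for finite oriented graphs of groups with locally finite covering tree. For generalised Baumslag-Solitar groups we show that duality of even degree holds exactly in the orientable case, where we construct the $K$-homology fundamental class explicitly. This settles a question of Mundey and Rennie.
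\end{abstract}

\maketitle

\section{Introduction}

This paper constructs a Cuntz-Pimsner model for the $C^*$-algebra of an arbitrary graph of groups, and uses it to study $K$-theory and Poincar\'e duality.

By Bass-Serre theory \cite{Ser80}, a graph of groups $\Gg$ encodes an action of a group $G$ on a tree $X$. For finite graphs of finite groups, Okayasu \cite{Oka05} realised $C(\partial X)\rtimes G$ as a Cuntz-Pimsner algebra. Brownlowe, Mundey, Pask, Spielberg and Thomas \cite{BMPST17} associated an algebra $C^*(\Gg)$ to every locally finite nonsingular graph of countable groups, and proved it Morita equivalent to $C(\partial X)\rtimes G$. Under the same hypotheses, Mundey and Rennie \cite[Theorem 4.1]{MR21} found a Cuntz-Pimsner model for $C^*(\Gg)$. Later work treats reduced crossed products and multitrees under exactness and Baum-Connes hypotheses \cite{BSTW23}, directed graphs of groups \cite{Wu24}, and graphs of trivial groups \cite{Pas26}.

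Each of these papers assumes a form of local finiteness. This excludes free products of infinite groups, surface groups split along a curve, and every other splitting with an edge group of infinite index. The closest result without this assumption is due to Hasegawa \cite{Has16}. He associated a Cuntz-Pimsner algebra to any reduced amalgamated free product of $C^*$-algebras, which for groups is the reduced crossed product of the compactified Bass-Serre tree.

We remove all three hypotheses of \cite[Theorem 4.1]{MR21} by working with the graphs of $C^*$-algebras of Fima and Freslon \cite{FF14}. Section~\ref{sec:corr} builds a correspondence from any such graph, using vertex algebras modelled on Hasegawa's. Theorem~\ref{thm:model} identifies its Cuntz-Pimsner algebra with $C^*(\Gg)$. In Section~\ref{sec:crossed} we show that the model describes the full and the reduced crossed product, with coefficients, for any group acting on any tree. The boundary may be replaced by any closed invariant subset of the compactified tree with at least two points. Section~\ref{sec:K} derives an exact sequence in $K$-theory, and shows that at vertices of infinite valence the vertex groups cannot be left out of the model.

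Section~\ref{sec:PD} concerns Poincar\'e duality. Emerson \cite{Eme03} established this for boundary actions of hyperbolic groups, and Kaminker and Putnam \cite{KP97} proved a duality theorem for Cuntz-Krieger algebras. Rennie, Robertson and Sims \cite{RRS19} gave criteria for lifting duality from a coefficient algebra to a Cuntz-Pimsner algebra, but found no general construction of the $K$-homology fundamental class. For Baumslag-Solitar groups, the existence of that class was left open in \cite[Section 7]{MR21}.

We obtain the class from a Mayer-Vietoris argument, and deduce duality for finite oriented graphs of groups with locally finite covering tree (Theorem~\ref{thm:oriented}). For generalised Baumslag-Solitar groups we give an explicit cycle and a converse (Theorem~\ref{thm:GBS}). In particular, the boundary crossed product of $BS(m,n)$ satisfies duality of even degree if and only if $mn>0$. For $mn<0$ this corrects Theorem 7.2 and Corollary 7.3 of \cite{MR21}. Beyond the generalised Baumslag-Solitar case we claim neither an explicit cycle nor a converse. References to \cite{MR21} are to the arXiv version.

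\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs of groups}\label{sec:gog}

A \emph{graph} $\Gamma$ consists of sets $\Gamma^0,\Gamma^1$ of any cardinality, maps $r,s\colon\Gamma^1\to\Gamma^0$, and a fixed-point-free involution $e\mapsto\ol e$ of $\Gamma^1$ with $r(\ol e)=s(e)$. A path $e_1\cdots e_n$ has $s(e_i)=r(e_{i+1})$, and we say that it runs from $r(e_1)$ to $s(e_n)$. It is \emph{reduced} if $e_{i+1}\neq\ol{e_i}$ for all $i$. All graphs are connected and all groups are discrete.

We present a graph of groups as a group $G$ acting without inversions on a tree $X$, with quotient $\Gamma=G\backslash X$. By \cite{Ser80} this loses no generality. Choose lifts $\tilde v\in X^0$ of the vertices and $\tilde e\in X^1$ of the edges such that $r(\tilde e)$ is the lift of $r(e)$. Choose $t_e\in G$ carrying the lift of $\ol e$ to the reverse of $\tilde e$, with $t_{\ol e}=t_e^{-1}$. Put $G_v=\stab(\tilde v)$ and $G_e=\stab(\tilde e)$. Then $G_e\le G_{r(e)}$, and $g\mapsto t_e^{-1}gt_e$ is an isomorphism $G_e\to G_{\ol e}$. The valence of $\tilde v$ is
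\[
\val(v)=\sum_{r(e)=v}[G_v:G_e].
\]
The graph of groups is locally finite and nonsingular in the sense of \cite{BMPST17,MR21} exactly when $2\le\val(v)<\infty$ for all $v$.

Let $\partial X$ be the set of ends of $X$, and put $\ol X=X^0\sqcup\partial X$. For $x\in X^1$, let $Z(x)$ be the set of $\omega\in\ol X$ such that the reduced path from $r(x)$ to $\omega$ begins with $x$. Write $\chi_x$ for its indicator function, so that $\chi_x+\chi_{\ol x}=1$. The sets $Z(x)$ generate a compact Hausdorff topology on $\ol X$, in which vertices of finite valence are isolated; see \cite[Section 5.2]{BO08}.

If $V\subseteq\Gamma^0$ consists of vertices with $2\le\val(v)<\infty$, let $\Omega_V$ be the compact $G$-space obtained by deleting from $\ol X$ the vertices lying over $V$. In the locally finite nonsingular case, $\Omega_{\Gamma^0}=\partial X$.

\subsection{$C^*$-algebras associated to graphs of $C^*$-algebras}

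\begin{dfn}[cf.\ \cite{FF14}]
A \emph{graph of $C^*$-algebras} $\Gg$ over $\Gamma$ consists of:
\begin{enumerate}
\item a unital $C^*$-algebra $A_v$ for each $v\in\Gamma^0$;
\item for each $e\in\Gamma^1$, a $C^*$-subalgebra $B_e\subseteq A_{r(e)}$ containing the unit, and a conditional expectation $\EE_e\colon A_{r(e)}\to B_e$, not necessarily faithful;
\item isomorphisms $\theta_e\colon B_e\to B_{\ol e}$ with $\theta_{\ol e}=\theta_e^{-1}$.
\end{enumerate}
\end{dfn}

\begin{example}\label{ex:groups}
Let $G$ act on $X$ as above, and let $N$ be a unital $G$-$C^*$-algebra. Let $\rtimes$ denote either the full crossed product throughout or the reduced one throughout. Take $A_v=N\rtimes G_v$ and $B_e=N\rtimes G_e$, with the canonical expectations and $\theta_e(b)=u_{t_e}^*bu_{t_e}$. We identify a graph of groups with the case $N=\CC$ of the full version.
\end{example}

Let $F_e$ be the Hilbert $B_e$-module obtained from $A_{r(e)}$ with inner product $\EE_e(a^*a')$. Let $\xi_e\in F_e$ be the image of $1$, and let $q_e=\Theta_{\xi_e,\xi_e}$ be the Jones projection. Form the $c_0$-direct sum of compact operators
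\[
K_v=\bigoplus_{r(e)=v}\End^0_{B_e}(F_e).
\]
Left multiplication gives a unital homomorphism $\lambda_v$ from $A_v$ to the multiplier algebra of $K_v$. The elements $\lambda_v(a)q_e\lambda_v(a')$ span a dense subspace of $K_v$. The projection $q_e$ is full in $\End^0_{B_e}(F_e)$, and its corner is $\lambda_v(B_e)q_e\cong B_e$.

\begin{dfn}
A vertex $v$ is \emph{regular} if $K_v$ is nonzero and unital, and $b\mapsto(1-q_e)\lambda_v(b)$ is injective on $B_e$ for each $e\in r^{-1}(v)$.
\end{dfn}

We will see that in Example~\ref{ex:groups} this means $2\le\val(v)<\infty$.

\begin{dfn}
Let $V$ be a set of regular vertices. A \emph{$(\Gg,V)$-family} in a $C^*$-algebra $M$ consists of homomorphisms $\rho_v\colon A_v\to M$ and partial isometries $S_e\in M$ such that, with $P_v=\rho_v(1)$ and $Q_e=S_eS_e^*$:
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} the projections $P_v$ are mutually orthogonal;
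\item\label{G2} $\rho_{r(e)}(b)S_e=S_e\rho_{s(e)}(\theta_e(b))$ for $b\in B_e$;
\item\label{G3} $P_{s(e)}=S_e^*S_e+Q_{\ol e}$;
\item\label{G4} $Q_e\rho_v(a)Q_f=\delta_{e,f}\,\rho_v(\EE_e(a))Q_e$ for $e,f\in r^{-1}(v)$ and $a\in A_v$;
\item\label{G5} if $v\in V$, then $P_v$ lies in the closed span of the $\rho_v(a)Q_e\rho_v(a')$ with $r(e)=v$.
\end{enumerate}
We write $C^*(\Gg,V)$ for the $C^*$-algebra generated by a universal $(\Gg,V)$-family, and $C^*(\Gg)$ when $V$ contains every regular vertex.
\end{dfn}

The existence of a universal family is part of Theorem~\ref{thm:model}. Note that $Q_e\le P_{r(e)}$ by \ref{G3}, and that $Q_e$ commutes with $\rho_{r(e)}(B_e)$ by \ref{G2}.

For a graph of groups, \ref{G4} says that the projections $\rho_v(u_g)Q_e\rho_v(u_g)^*$, indexed by $e\in r^{-1}(v)$ and $gG_e\in G_v/G_e$, are mutually orthogonal. Then \ref{G5} says that they sum to $P_v$. So in the locally finite nonsingular case, $C^*(\Gg)$ is the algebra of \cite{BMPST17}. If $\Gamma$ is a segment, the universal property proved in \cite{Has16} identifies Hasegawa's algebra with a full corner of $C^*(\Gg,\varnothing)$.

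\subsection{$C^*$-correspondences and Cuntz-Pimsner algebras}

We follow Katsura \cite{Kat04}. A representation $(\pi,\psi)$ of a correspondence $(\varphi,E)$ over $C$ induces a homomorphism $\psi^{(1)}$ on $\End_C^0(E)$ with $\psi^{(1)}(\Theta_{\xi,\eta})=\psi(\xi)\psi(\eta)^*$. The same is true for representations of Hilbert modules without a left action. The representation is \emph{covariant} if $\psi^{(1)}\circ\varphi=\pi$ on the ideal
\[
J_E=\varphi^{-1}(\End^0_C(E))\cap(\ker\varphi)^\perp,
\]
and $\Oo_E$ is generated by a universal covariant representation. We use two results, neither of which requires separability.

First, a covariant representation induces an injective homomorphism on $\Oo_E$ if $\pi$ is injective and there is a circle action which fixes $\pi(C)$ and scales $\psi(E)$ \cite[Theorem 6.4]{Kat04}. Second, there is a six-term exact sequence
\begin{equation}\label{eq:katsura}
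\cdots\to K_i(J_E)\xrightarrow{\ \iota_*-[E]\ }K_i(C)\to K_i(\Oo_E)\to K_{1-i}(J_E)\to\cdots,
\end{equation}
where $\iota$ is the inclusion and $[E]$ is the map induced by the correspondence \cite[Theorem 8.6]{Kat04}.

\section{The correspondence of a graph of $C^*$-algebras}\label{sec:corr}

Fix a graph of $C^*$-algebras $\Gg$ and a set $V$ of regular vertices.

\begin{dfn}[The algebras]
For $v\in V$, put $C_v=K_v$ and $j_v=\lambda_v$. For $v\notin V$, put
\[
C_v=\{(a,\lambda_v(a)+k): a\in A_v,\ k\in K_v\},\qquad j_v(a)=(a,\lambda_v(a)),
\]
and identify $K_v$ with the ideal $0\oplus K_v$. Let $C=\bigoplus_vC_v$ and $J=\bigoplus_vK_v$.
\end{dfn}

In both cases $j_v\colon A_v\to C_v$ is unital and $C_v=j_v(A_v)+K_v$. For $v\notin V$, the algebra $C_v$ is a split extension of $A_v$ by $K_v$.

\begin{lem}\label{lem:vertex}
Let $v\in\Gamma^0$, and let $\rho_v\colon A_v\to M$ be a homomorphism. Suppose that the projections $Q_e\le\rho_v(1)$, for $e\in r^{-1}(v)$, commute with $\rho_v(B_e)$ and satisfy \ref{G4}. Then there is a homomorphism $\kappa\colon K_v\to M$ with
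\[
\kappa(\lambda_v(a)q_e\lambda_v(a'))=\rho_v(a)Q_e\rho_v(a').
\]
If \ref{G5} also holds, there is a unique homomorphism $\pi_v\colon C_v\to M$ with $\pi_v\circ j_v=\rho_v$ and $\pi_v(q_e)=Q_e$.
\end{lem}

\begin{proof}
By \ref{G4}, the maps $b\mapsto\rho_v(b)Q_e$ and $a\xi_e\mapsto\rho_v(a)Q_e$ represent the Hilbert module $F_e$. They therefore induce a homomorphism on $\End^0_{B_e}(F_e)$. For distinct $e$ these homomorphisms have orthogonal ranges, again by \ref{G4}. Their sum is $\kappa$, and it satisfies $\rho_v(a)\kappa(k)=\kappa(\lambda_v(a)k)$.

If $v\notin V$, it follows that $\pi_v(j_v(a)+k)=\rho_v(a)+\kappa(k)$ is a homomorphism. If $v\in V$, then \ref{G5} forces $\kappa(1)=\rho_v(1)$. Hence $\kappa\circ\lambda_v=\rho_v$, and we take $\pi_v=\kappa$. Uniqueness holds because $j_v(A_v)$ and the $q_e$ generate $C_v$.
\end{proof}

For $e\in\Gamma^1$, put $p_e=1-q_{\ol e}\in C_{s(e)}$. This projection commutes with $j_{s(e)}(B_{\ol e})$, so $B_e$ acts on the right Hilbert $C$-module $p_eC$ through $j_{s(e)}\circ\theta_e$.

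\begin{dfn}[The correspondence]
Let
\[
E=\bigoplus_{e\in\Gamma^1}F_e\ox_{B_e}p_eC,\qquad \eta_e=\xi_e\ox p_e\in E.
\]
The left action $\varphi$ of $C_v$ is given on the summands with $r(e)=v$ by its action on $F_e$, and is zero on the other summands.
\end{dfn}

In the locally finite nonsingular case with $V=\Gamma^0$, we have $C=\bigoplus_eM_{[G_{r(e)}:G_e]}(C^*(G_e))$, and $E$ is the amplified correspondence of \cite[Section 3.2]{MR21}. In general the left action need not be injective or by compact operators.

\begin{prop}\label{prop:ideal}
We have $J_E=J$. Moreover, for $a,a'\in A_v$ and $r(e)=v$,
\begin{equation}\label{eq:rankone}
\varphi(j_v(a)q_ej_v(a')^*)=\Theta_{a\xi_e\ox p_e,\;a'\xi_e\ox p_e}.
\end{equation}
\end{prop}

\begin{proof}
Both sides of \eqref{eq:rankone} send $a''\xi_e\ox c$ to $a\EE_e(a'^*a'')\xi_e\ox c$ and vanish on the other summands. Hence $\varphi(J)\subseteq\End^0_C(E)$.

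Since $q_e$ is full in $\End^0_{B_e}(F_e)$, injectivity of $\varphi$ on $J$ can be checked on the corners $j_{r(e)}(B_e)q_e$. The element $j_{r(e)}(b)q_e$ acts on $\xi_e\ox p_eC\cong p_eC$ as $j_{s(e)}(\theta_e(b))p_e$. Let $b\ne0$. If $s(e)\in V$, this is nonzero by regularity. If $s(e)\notin V$, it is nonzero because its first coordinate is $\theta_e(b)$. Thus $J\cap\ker\varphi=0$, and so $J\subseteq J_E$.

For the converse we argue as in \cite{Has16}. Let $c\in J_E$, and let $(u_i)$ be an approximate unit for $J$. Since $J$ acts nondegenerately on $E$ and $\varphi(c)$ is compact, $\varphi(c)=\lim\varphi(u_ic)\in\varphi(J)$. So there is $k\in J$ with $c-k\in\ker\varphi$. Both $c$ and $k$ are orthogonal to $\ker\varphi$, whence $c=k$.
\end{proof}

\section{A Cuntz-Pimsner model for $C^*(\Gg,V)$}\label{sec:model}

We now prove the first main result. The gauge action on $C^*(\Gg,V)$ is the circle action which fixes each $\rho_v(A_v)$ and scales each $S_e$.

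\begin{thm}\label{thm:model}
Let $\Gg$ be any graph of $C^*$-algebras, and let $V$ be any set of regular vertices. Then $C^*(\Gg,V)$ exists and is gauge-equivariantly isomorphic to $\Oo_E$.
\end{thm}

The proof matches covariant representations with families.

\begin{lem}\label{lem:reptofam}
If $(\pi,\psi)$ is a covariant representation of $E$, then $\rho_v=\pi\circ j_v$ and $S_e=\psi(\eta_e)$ form a $(\Gg,V)$-family, and $Q_e=\pi(q_e)$.
\end{lem}

\begin{proof}
We have $S_e^*S_e=\pi((\eta_e\mid\eta_e))=\pi(p_e)$, so $S_e$ is a partial isometry. Covariance and \eqref{eq:rankone} give $S_eS_e^*=\pi(q_e)$. Relations \ref{G1} and \ref{G3}--\ref{G5} are therefore images of relations which hold in $C$. Finally, \ref{G2} follows from
\[
\varphi(j_{r(e)}(b))\eta_e=\xi_eb\ox p_e=\eta_e\cdot j_{s(e)}(\theta_e(b)),\qquad b\in B_e.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:famtorep}
Every $(\Gg,V)$-family arises in this way from a unique covariant representation.
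\end{lem}

\begin{proof}
By Lemma~\ref{lem:vertex} and \ref{G1}, there is a homomorphism $\pi=\bigoplus_v\pi_v$ on $C$. By \ref{G3} it satisfies $\pi(p_e)=S_e^*S_e$. For $a\in A_{r(e)}$ and $c\in p_eC$, put
\[
\psi(a\xi_e\ox c)=\rho_{r(e)}(a)S_e\pi(c).
\]
Using \ref{G1}, \ref{G4} and then \ref{G2}, we obtain
\begin{align*}
\psi(a\xi_e\ox c)^*\psi(a'\xi_f\ox c')
&=\delta_{e,f}\,\pi(c)^*S_e^*\rho_{r(e)}(\EE_e(a^*a'))S_e\pi(c')\\
&=\delta_{e,f}\,\pi\big(c^*\,j_{s(e)}(\theta_e\EE_e(a^*a'))\,c'\big)\\
&=\pi\big((a\xi_e\ox c\mid a'\xi_f\ox c')\big).
\end{align*}
So $\psi$ is well defined, and extends to a map on $E$ which preserves inner products.

The identity $\pi(c)\psi(\eta)=\psi(\varphi(c)\eta)$ is immediate for $c\in j_v(A_v)$. For $c=q_f$ it follows from $Q_f\rho_{r(e)}(a)S_e=\delta_{e,f}\,\rho_{r(e)}(\EE_e(a))S_e$. These elements generate $C$, so $(\pi,\psi)$ is a representation. By \eqref{eq:rankone},
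\[
\psi^{(1)}\big(\varphi(j_v(a)q_ej_v(a')^*)\big)=\rho_v(a)Q_e\rho_v(a')^*=\pi(j_v(a)q_ej_v(a')^*),
\]
so it is covariant by Proposition~\ref{prop:ideal}. We have $\psi(\eta_e)=S_e$. Uniqueness follows from Lemma~\ref{lem:vertex} and the fact that the $\eta_e$ generate $E$ as a bimodule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
The lemmas give a bijection between covariant representations and families. It commutes with homomorphisms and preserves the $C^*$-algebra generated. Hence the family obtained from the universal covariant representation is universal. The gauge actions agree on generators.
\end{proof}

\section{$\Oo_E$ as a crossed product}\label{sec:crossed}

Let $\Gg$ be as in Example~\ref{ex:groups}. The next theorem extends \cite[Theorem 4.1]{BMPST17}, and holds for both full and reduced crossed products.

\begin{thm}\label{thm:crossed}
Let a group $G$ act without inversions on a tree $X$, and let $N$ be a unital $G$-$C^*$-algebra. A vertex $v$ is regular if and only if $2\le\val(v)<\infty$. For every set $V$ of regular vertices,
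\[
\Oo_E\cong C^*(\Gg,V)\cong\Kk(\ell^2(\Gamma^0))\ox\big((C(\Omega_V)\ox N)\rtimes G\big).
\]
\end{thm}

For now let $V$ be any set of vertices with $2\le\val(v)<\infty$, and put $M=(C(\Omega_V)\ox N)\rtimes G$.

\begin{lem}\label{lem:exp}
For each $x\in X^1$ there is a unital completely positive map $\Phi_x\colon M\to N\rtimes\stab(x)$ with $\Phi_x(\chi_xb)=b$ for all $b\in N\rtimes\stab(x)$. For each $v\notin V$ there is a unital completely positive map $\Phi_v\colon M\to A_v$ which fixes $A_v$ and kills $A_v\chi_{\tilde e}A_v$ whenever $r(e)=v$.
\end{lem}

\begin{proof}
Consider the random reduced path which begins with $x$ and proceeds as follows. At a vertex over $V$, it continues along one of the finitely many non-backtracking edges, chosen uniformly. There is at least one such edge. At any other vertex, it stops. The law of its endpoint is a $\stab(x)$-invariant probability measure on $Z(x)\cap\Omega_V$.

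Integration against this measure is a $\stab(x)$-equivariant unital completely positive map $C(\Omega_V)\ox N\to N$. Such maps pass to full and reduced crossed products \cite[Exercise 4.1.4]{BO08}. Composing with the canonical expectation from $M$ onto the crossed product by $\stab(x)$ gives $\Phi_x$.

For $\Phi_v$, use the group $G_v$ and the point mass at $\tilde v\in\Omega_V$. This point lies in no $Z(x)$ with $r(x)=\tilde v$.
\end{proof}

\begin{lem}\label{lem:family}
With $\mathsf e_{v,w}$ denoting matrix units, the elements
\[
\rho_v(a)=\mathsf e_{v,v}\ox a,\qquad S_e=\mathsf e_{r(e),s(e)}\ox\chi_{\tilde e}u_{t_e}
\]
satisfy \ref{G1}--\ref{G5} and generate $\Kk(\ell^2(\Gamma^0))\ox M$. There is a circle action on this algebra which fixes each $\rho_v(A_v)$ and scales each $S_e$.
\end{lem}

\begin{proof}
Relation \ref{G1} is clear, and \ref{G2} holds because $B_e$ commutes with $\chi_{\tilde e}$. Since $t_e^{-1}\tilde e$ is the reverse of the lift of $\ol e$, we obtain \ref{G3}. The sets $Z(x)$ with $r(x)=\tilde v$ are disjoint. So for $g\in G_v$, the element $\chi_{\tilde e}u_g\chi_{\tilde f}=\chi_{\tilde e}\chi_{g\tilde f}u_g$ vanishes unless $e=f$ and $g\in G_e$. This gives \ref{G4}. If $v\in V$, these finitely many sets cover $\Omega_V$, which gives \ref{G5}.

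The algebra generated by the family contains $S_e+S_{\ol e}^*=\mathsf e_{r(e),s(e)}\ox u_{t_e}$. We show that it contains every $\mathsf e_{v,w}\ox u_g$, by induction on the distance from $\tilde v$ to $g\tilde w$. At distance zero, $v=w$ and $g\in G_v$. Otherwise the reduced path from $\tilde v$ to $g\tilde w$ begins with $h\tilde e$, where $h\in G_v$ and $r(e)=v$. Then $g=ht_eg'$, and the distance from the lift of $s(e)$ to $g'\tilde w$ is one less. This completes the induction. Conjugating the $Q_e$ now gives every $\mathsf e_{v,v}\ox\chi_x$, and the $\chi_x$ together with $1$ generate $C(\Omega_V)$. So the family generates.

For $y,y'\in X^0$, define the Busemann function $\mathfrak b(y,y')=\sum_i(2\chi_{x_i}-1)$, where $x_1\cdots x_n$ is any path from $y$ to $y'$. It is independent of the path, equivariant, and additive in the sense that $\mathfrak b(y,y')+\mathfrak b(y',y'')=\mathfrak b(y,y'')$. Fix $o\in X^0$ and $z\in\TT$. Then $g\mapsto z^{\mathfrak b(o,go)}$ is a central unitary cocycle. So $u_g\mapsto z^{\mathfrak b(o,go)}u_g$ defines an automorphism of $M$ fixing $C(\Omega_V)\ox N$. Follow it by conjugation with the multiplier $\sum_v\mathsf e_{v,v}\ox z^{\mathfrak b(\tilde v,o)}$. The result is a circle action
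\[
\gamma_z(\mathsf e_{v,w}\ox fu_g)=\mathsf e_{v,w}\ox z^{\mathfrak b(\tilde v,g\tilde w)}fu_g,\qquad f\in C(\Omega_V)\ox N.
\]
It fixes $\rho_v(A_v)$. It scales $S_e$, because there the exponent is $2\chi_{\tilde e}-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossed}]
The module $F_e$ is free of rank $[G_{r(e)}:G_e]$. So $K_v$ is nonzero and unital exactly when $1\le\val(v)<\infty$, and $q_e=1$ if $\val(v)=1$. Suppose that $2\le\val(v)<\infty$, and apply the preceding lemmas with $V=\{v\}$. The map $\kappa$ of Lemma~\ref{lem:vertex} sends $(1-q_e)\lambda_v(b)$ to $\mathsf e_{v,v}\ox\chi_xb$, where $x$ is the reverse of $\tilde e$. Applying $\Phi_x$ recovers $b$, so $v$ is regular.

Now let $V$ be any set of regular vertices. By Lemmas~\ref{lem:family} and~\ref{lem:famtorep}, there is a covariant representation $(\pi,\psi)$ of $E$ which generates $\Kk(\ell^2(\Gamma^0))\ox M$ and admits a gauge action. It remains to show that each $\pi_v$ is injective.

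The maps $\Phi_{\tilde e}$ show that $\pi_v$ is injective on each corner $j_v(B_e)q_e$, and hence on $K_v$. If $v\notin V$ and $\pi_v(j_v(a)+k)=0$, then applying $\Phi_v$ gives $a=0$, and so $k=0$. The gauge-invariant uniqueness theorem completes the proof.
\end{proof}

The spaces $\Omega_V$ account for all closed invariant sets with more than one point.

\begin{cor}\label{cor:all}
Let a group $G$ act on a tree $X$, possibly with inversions, and let $\Omega\subseteq\ol X$ be closed and invariant with at least two points. After subdividing $X$ and passing to an invariant subtree, $\Omega=\Omega_V$ for a set $V$ of regular vertices. Hence $(C(\Omega)\ox N)\rtimes G$ is Morita equivalent to the associated algebra $\Oo_E$.
\end{cor}

\begin{proof}
Barycentric subdivision removes inversions, and embeds $\ol X$ as a closed subspace of the new compactification. Next, replace $X$ by the subtree of edges $x$ such that both $Z(x)$ and $Z(\ol x)$ meet $\Omega$. Its compactification contains $\Omega$, and now every $Z(x)$ meets $\Omega$.

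Every neighbourhood of an end, of a leaf, or of a vertex of infinite valence contains some $Z(x)$. All such points therefore lie in the closed set $\Omega$. So the complement of $\Omega$ is an invariant set of vertices of finite valence at least $2$.
\end{proof}

\section{$K$-theory}\label{sec:K}

Let $\Gg$ again be any graph of $C^*$-algebras. Write $\Ind_e\colon K_i(B_e)\to K_i(A_{r(e)})$ for the map induced by inclusion. If $r(e)\in V$, then $A_{r(e)}$ acts on $F_e$ by compact operators, and we write $\Res_e\colon K_i(A_{r(e)})\to K_i(B_e)$ for the induced map. For $x\in K_i(B_e)$, put $\ol x=(\theta_e)_*x\in K_i(B_{\ol e})$.

\begin{thm}\label{thm:K}
Let $\Bb_i=\bigoplus_{e\in\Gamma^1}K_i(B_e)$ and $\Aa_i=\bigoplus_{v\notin V}K_i(A_v)$. There is an exact sequence
\[
\begin{tikzcd}
\Bb_0\ar[r,"\Lambda_0"]&\Bb_0\oplus\Aa_0\ar[r]&K_0(C^*(\Gg,V))\ar[d]\\
K_1(C^*(\Gg,V))\ar[u]&\Bb_1\oplus\Aa_1\ar[l]&\Bb_1\ar[l,"\Lambda_1"']
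\end{tikzcd}
\]
in which, for $x\in K_i(B_e)$,
\[
\Lambda_i(x)=x+\ol x-
\begin{cases}
\sum_{r(f)=s(e)}\Res_f(\Ind_{\ol e}(\ol x))&\text{if }s(e)\in V,\\
\Ind_{\ol e}(\ol x)&\text{if }s(e)\notin V.
\end{cases}
\]
\end{thm}

\begin{proof}
We apply \eqref{eq:katsura}. The full corner embeddings $b\mapsto j_{r(e)}(b)q_e$ identify $K_i(J)$ with $\Bb_i$. The splittings $j_v$, for $v\notin V$, then identify $K_i(C)$ with $\Bb_i\oplus\Aa_i$.

Since $\varphi(q_e)E\cong p_eC$, the map $[E]$ is induced on $K_i(B_e)$ by $b\mapsto j_{s(e)}(\theta_e(b))(1-q_{\ol e})$. Hence $[E]x=(j_{s(e)})_*\Ind_{\ol e}(\ol x)-\ol x$. Finally, $(j_w)_*=\sum_{r(f)=w}\Res_f$ for $w\in V$.
\end{proof}

By Theorem~\ref{thm:crossed}, this sequence applies to the full and the reduced crossed product $(C(\Omega_V)\ox N)\rtimes G$, with no assumption on $G$.

\begin{rmk}
Take $V=\varnothing$, and let $\Gamma^1_+$ contain one edge from each pair $\{e,\ol e\}$. For $e\in\Gamma^1_+$ and $x\in K_i(B_e)$ we have $\Lambda_i(x-\ol x)=\Ind_e(x)-\Ind_{\ol e}(\ol x)$. This is the map $\Lambda_i'\colon\bigoplus_{e\in\Gamma_+^1}K_i(B_e)\to\bigoplus_vK_i(A_v)$ of the exact sequences of Pimsner \cite{Pim86} and of Fima and Germain \cite{FG18}. Using the elements $\Lambda_i(x)$ to eliminate the $\ol x$, we find that
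\[
\ker\Lambda_i\cong\ker\Lambda_i',\qquad \coker\Lambda_i\cong\coker\Lambda_i'\oplus\bigoplus_{e\in\Gamma^1_+}K_i(B_e).
\]
This accounts for the resemblance noted in \cite[Remark 6.5]{MR21}.
\end{rmk}

\begin{example}
Let $G=H*\ZZ$, where $H$ is the Klein bottle group. Neither vertex is regular, $\Lambda_0$ is injective, and $\Bb_1=0$. Hence
\[
K_1(C(\ol X)\rtimes G)\cong K_1(C^*(H))\oplus\ZZ\cong\ZZ^2\oplus\ZZ/2\ZZ.
\]
By \eqref{eq:katsura}, every Cuntz-Pimsner algebra over $\bigoplus_eB_e=\CC^2$ has torsion-free $K_1$. So without local finiteness there is in general no model over the edge algebras alone.
\end{example}

\section{Poincar\'e duality}\label{sec:PD}

In this section algebras are separable, tensor products are minimal, degrees are taken modulo $2$, and Kasparov products are written from left to right with a dot.

A class $\mu\in KK^d(A\ox A,\CC)$ is a \emph{$K$-homology fundamental class} if
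\[
\mu_\sharp\colon KK^*(M,M'\ox A)\to KK^{*+d}(M\ox A,M'),\qquad x\mapsto(x\ox1)\cdot(1\ox\mu),
\]
is bijective for all $M$ and $M'$. Equivalently, there is a \emph{$K$-theory fundamental class} $\beta\in KK^d(\CC,A\ox A)$ such that $(\beta\ox1)\cdot(1\ox\mu)$ and $(1\ox\beta)\cdot(\mu\ox1)$ are both $\pm1$; see \cite{KS16}. We then say that $A$ satisfies \emph{Poincar\'e duality of degree $d$}. This property is invariant under Morita equivalence. As in \cite{MR21} we omit opposite algebras, since our boundary crossed products are isomorphic to their opposites.

\subsection{Lifting fundamental classes}

Let $B$ be unital, and let $D$ be a full, finitely generated correspondence over $B$ with a faithful unital left action. Let $\Ff=\bigoplus_{n\ge0}D^{\ox n}$, with projections $\Pi_n$ onto the summands, and put $\Kk=\End_B^0(\Ff)$. The Toeplitz algebra $\Tt$ is an extension
\begin{equation}\label{eq:toeplitz}
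0\to\Kk\to\Tt\to\Oo_D\to0.
\end{equation}
We identify $\Kk$ and $\Tt$ with $B$ in $KK$-theory, through $b\mapsto b\Pi_0$ and $b\mapsto b$ respectively. The latter is a $KK$-equivalence by \cite[Theorem 4.4]{Pim97}. The homomorphism $b\mapsto b\Pi_1\in\Kk$ then has class $[D]$. The inclusion $\Kk\subseteq\Tt$ becomes $\Lambda=1-[D]$, and the quotient map becomes the inclusion $\iota\colon B\to\Oo_D$. If \eqref{eq:toeplitz} is semisplit, it has a class $\partial\in KK^1(\Oo_D,B)$.

The next lemma follows an idea from \cite{RRS17}.

\begin{lem}\label{lem:semisplit}
If there is a conditional expectation $\Oo_D\to B$, then \eqref{eq:toeplitz} is semisplit.
\end{lem}

\begin{proof}
By averaging, we may assume that the expectation is gauge-invariant. Let $\Xi$ be its GNS module. For $\xi\in D^{\ox n}$, write $T_\xi\in\Tt$ for the creation operator and $S_\xi\in\Oo_D$ for its image. Then $\xi\mapsto S_\xi$ defines an isometry $W\colon\Ff\to\Xi$.

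The restriction of $W$ to each finitely generated module $D^{\ox n}$ is adjointable. A homogeneous vector of $\Xi$ is orthogonal to all but at most one $W(D^{\ox n})$, and such vectors span a dense subspace. So $W$ is adjointable.

For $\eta\in D^{\ox k}$, the operator $W^*S_\xi S_\eta^*W-T_\xi T_\eta^*$ vanishes on $D^{\ox n}$ for all $n\ge k$, and so is compact. Hence $y\mapsto W^*yW$ is a unital completely positive splitting.
\end{proof}

We say that $D$ is \emph{symmetric} for $\mu\in KK^d(B\ox B,\CC)$ if $([D]\ox1)\cdot\mu=(1\ox[D])\cdot\mu$. The last assertion of the next proposition is the five lemma argument of \cite{RRS19}. The existence statement is what we add.

\begin{prop}\label{prop:lift}
Suppose that \eqref{eq:toeplitz} is semisplit, and that $D$ is symmetric for a fundamental class $\mu\in KK^d(B\ox B,\CC)$. Then there is $\Delta\in KK^{d+1}(\Oo_D\ox\Oo_D,\CC)$ with
\begin{equation}\label{eq:compat}
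(\iota\ox1)\cdot\Delta=\pm(1\ox\partial)\cdot\mu,\qquad(1\ox\iota)\cdot\Delta=\pm(\partial\ox1)\cdot\mu.
\end{equation}
Every class satisfying \eqref{eq:compat} is a $K$-homology fundamental class for $\Oo_D$.
\end{prop}

\begin{proof}
Let $I$ be the kernel of the semisplit surjection $\Tt\ox\Tt\to\Oo_D\ox\Oo_D$. The semisplit extension $0\to\Kk\ox\Tt\to I\to\Oo_D\ox\Kk\to0$ contains the extension $0\to\Kk\ox\Kk\to\Tt\ox\Kk\to\Oo_D\ox\Kk\to0$, with the same quotient. So there is an exact Mayer-Vietoris sequence
\[
K^d(I)\to K^d(\Kk\ox\Tt)\oplus K^d(\Tt\ox\Kk)\to K^d(\Kk\ox\Kk).
\]
Under our identifications, the second map sends $(\mu,\mu)$ to $(1\ox\Lambda)\cdot\mu-(\Lambda\ox1)\cdot\mu=0$. Hence some $\nu\in K^d(I)$ restricts to $\mu$ on both $\Kk\ox\Tt$ and $\Tt\ox\Kk$.

Let $\Delta$ be the product of the class of $0\to I\to\Tt\ox\Tt\to\Oo_D\ox\Oo_D\to0$ with $\nu$. The inclusions of $B\ox\Tt$ and $\Tt\ox B$ in $\Tt\ox\Tt$ are morphisms of extensions. Naturality of extension classes therefore gives \eqref{eq:compat}.

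Now let $\Delta$ be any class satisfying \eqref{eq:compat}. Put $h^*(A)=KK^*(M,M'\ox A)$ and $k^*(A)=KK^{*+d}(M\ox A,M')$. The rows of
\[
\begin{tikzcd}[column sep=1.7em]
h^*(B)\ar[r,"\Lambda_*"]\ar[d,"\mu_\sharp"]&h^*(B)\ar[r,"\iota_*"]\ar[d,"\mu_\sharp"]&h^*(\Oo_D)\ar[r,"\partial_*"]\ar[d,"\Delta_\sharp"]&h^{*+1}(B)\ar[r,"\Lambda_*"]\ar[d,"\mu_\sharp"]&h^{*+1}(B)\ar[d,"\mu_\sharp"]\\
k^*(B)\ar[r,"\Lambda^*"]&k^*(B)\ar[r,"\partial^*"]&k^{*+1}(\Oo_D)\ar[r,"\iota^*"]&k^{*+1}(B)\ar[r,"\Lambda^*"]&k^{*+1}(B)
\end{tikzcd}
\]
are exact. The outer squares commute by symmetry, and the inner squares commute up to sign by \eqref{eq:compat}. By the five lemma, $\Delta_\sharp$ is bijective.
\end{proof}

\subsection{Oriented graphs of groups}

From now on $\Gg$ is a finite graph of countable groups with all vertices regular, and $V=\Gamma^0$. So $C^*(\Gg)$ is Morita equivalent to $C(\partial X)\rtimes G$.

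The projection $q=\sum_eq_e$ is full in $C=J$, with corner $B=\bigoplus_eC^*(G_e)$. The correspondence $D=\varphi(q)Eq=\bigoplus_ep_eCq$ over $B$ is that of \cite[Section 3.1]{MR21}, and $\Oo_D$ is the full corner $q\Oo_Eq$. By Lemma~\ref{lem:exp}, the map $y\mapsto\sum_e\Phi_{\tilde e}(q_eyq_e)$ is a conditional expectation $\Oo_D\to B$. So \eqref{eq:toeplitz} is semisplit.

Regard $\Ind_e$ and $\Res_e$ as $KK$-classes. Let $\sigma$ be the class of the involution $\bigoplus_e\theta_e$ of $B$, and put $T=\sum_{r(e)=r(f)}\Ind_e\cdot\Res_f$. Since $p_eCq\oplus B_{\ol e}\cong\bigoplus_{r(f)=s(e)}F_f$, we have
\begin{equation}\label{eq:D}
[D]=\sigma\cdot(T-1).
\end{equation}
For any group $H$, let $\delta\colon C^*(H)\to C^*(H)\ox C^*(H)$ be the homomorphism $u_h\mapsto u_h\ox u_h$.

\begin{dfn}
An \emph{orientation of degree $d$} of $\Gg$ is a family of classes $\omega_v\in K_d(C^*(G_v))$ with the following two properties, where $\omega_e=\omega_{r(e)}\cdot\Res_e$. For every edge $e$, we have $(\theta_e)_*\omega_e=\omega_{\ol e}$, and $\delta_*\omega_e$ is a $K$-theory fundamental class for $C^*(G_e)$.
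\end{dfn}

\begin{thm}\label{thm:oriented}
If $\Gg$ has an orientation of degree $d$, then $C(\partial X)\rtimes G$ satisfies Poincar\'e duality of degree $d+1$.
\end{thm}

\begin{proof}
Put $\beta_0=\sum_e\delta_*\omega_e\in K_d(B\ox B)$. This class is invariant under $\sigma\ox\sigma$. So $\beta=\beta_0\cdot(\sigma\ox1)=\beta_0\cdot(1\ox\sigma)$, and $\beta$ is a $K$-theory fundamental class for $B$. Let $\mu$ be the corresponding $K$-homology class.

For $r(e)=v$, the map $[g,(a,b)]\mapsto(ga,gb)$ is a bijection $G_v\times_{G_e}(G_v\times G_e)\to G_v\times G_v$. It respects the left actions of $G_v$ and the right actions of $G_v\times G_e$. The associated correspondences are therefore isomorphic, and so
\[
\delta_*\omega_e\cdot(\Ind_e\ox1)=\delta_*\omega_v\cdot(1\ox\Res_e).
\]
The same identity holds with the tensor factors exchanged. Hence
\[
\beta_0\cdot(T\ox1)=\sum_v\ \sum_{r(e)=r(f)=v}\delta_*\omega_v\cdot(\Res_f\ox\Res_e)=\beta_0\cdot(1\ox T).
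\]
By \eqref{eq:D}, it follows that $\beta\cdot([D]\ox1)=\beta\cdot(1\ox[D])$. This says that $[D]$ equals its own transpose under the duality $(\beta,\mu)$, which is equivalent to symmetry of $D$ for $\mu$. Now apply Proposition~\ref{prop:lift}.
\end{proof}

\begin{example}
Suppose that each $G_v$ has the Haagerup property, and is the fundamental group of a closed aspherical spin$^c$ manifold $Y_v$ of dimension $d$. Let $Y_e\to Y_{r(e)}$ be the cover corresponding to $G_e$. Suppose that $\theta_e$ is induced by a spin$^c$-preserving diffeomorphism $Y_e\to Y_{\ol e}$.

Let $\omega_v$ be the image of $[Y_v]$ under the assembly map. Assembly commutes with passage to finite covers, so $\omega_e$ is the image of $[Y_e]$. The Mishchenko class $\ell\in K_0(C^*(G_e)\ox C(Y_e))$ is a duality class between these two algebras, by \cite[Corollary C]{NP19} and $K$-amenability \cite{HK01}. The Dirac class of the diagonal is a fundamental class for $C(Y_e)$ \cite{Kas88}. The restriction of $\ell\ox\ell$ to the diagonal is $\delta_*\ell$. So $\delta_*\omega_e$ is a composite of three dualities, and $(\omega_v)$ is an orientation.

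This covers graphs of groups $\ZZ^d$ whose inclusions have positive determinant. It also covers graphs of closed oriented surface groups whose inclusions are induced by orientation-preserving finite covers.
\end{example}

\subsection{Generalised Baumslag-Solitar graphs of groups}

Suppose in addition that all vertex and edge groups are infinite cyclic. Choose generators $a_v\in G_v$ and $a_e\in G_e$ with $\theta_e(a_e)=a_{\ol e}$, and write $a_e=a_{r(e)}^{m_e}$. We call $\Gg$ \emph{orientable} if the generators can be chosen so that every $m_e$ is positive. The loop of groups defining $BS(m,n)$ is orientable exactly when $mn>0$.

\begin{thm}\label{thm:GBS}
For such a graph of groups the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Gg$ is orientable;
\item $C^*(\Gg)$ satisfies Poincar\'e duality of even degree;
\item $K^0(C^*(\Gg))\cong K_0(C^*(\Gg))$.
\end{enumerate}
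When they hold, the class $\Delta$ of \eqref{eq:Delta} below is a $K$-homology fundamental class for the full corner $\Oo_D$.
\end{thm}

We first construct $\Delta$, adapting the left and right creation operators of Kaminker and Putnam \cite{KP97}. Assume that every $m_e$ is positive.

Let $\Ww_n$ be the set of $(f,g,e)\in\Gamma^1\times G\times\Gamma^1$ for which $X$ contains a reduced path $x_0x_1\cdots x_n$ with $x_0=\tilde f$ and $x_n=g\tilde e$. Put $\Ww=\bigsqcup_n\Ww_n$. This is a category under $(f,g,e)(e,h,e')=(f,gh,e')$, and $\Ww_0=\bigsqcup_eG_e$. Each element of $\Ww_{n+k}$ is a product of elements of $\Ww_n$ and $\Ww_k$, uniquely up to $\Ww_0$. Reversing paths gives a length-preserving, anti-multiplicative involution
\[
(f,g,e)^\dagger=(\ol e,\,t_e^{-1}g^{-1}t_f,\,\ol f).
\]

The elements of $\Ww_1$ are the triples $(f,t_fg,e)$ with $r(e)=s(f)$, $g\in G_{s(f)}$ and $g\xi_e\in p_fCq$. This identifies $D$ with the completion of $\CC\Ww_1$, and hence $D^{\ox n}$ with the completion of $\CC\Ww_n$. So
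\[
\Hh:=\ell^2(\Ww)\cong\Ff\ox_B\ell^2(\Ww_0)
\]
carries a representation $L$ of $\Tt$, in which $w\in\Ww$ acts by the left multiplication operator $L_w$. Conjugating by the unitary induced by $\dagger$ gives a second representation $R$, in which $R_w$ is right multiplication by $w^\dagger$. Both send $\Pi_n$ to the projection onto $\ell^2(\Ww_n)$, which we also call $\Pi_n$.

Let $\mathcal E$ be the $C^*$-algebra generated by $L(\Tt)$ and $R(\Tt)$, and let $I_0$ be its ideal generated by $\Pi_0$. We have $[L_w,R_{w'}]=0$ for all $w,w'$. In particular $L(\Tt)$ commutes with $R(B)$, and $R(\Tt)$ commutes with $L(B)$. For $w,w'\in\Ww_1$, the commutator $[L_w^*,R_{w'}]$ vanishes on $\ell^2(\Ww_n)$ for $n\ge1$, because right multiplication does not change the first step of a path. So this commutator lies in $I_0$.

Since $L(\Kk),R(\Kk)\subseteq I_0$ and $\Oo_D$ is nuclear, we obtain a homomorphism $\tau\colon\Oo_D\ox\Oo_D\to\mathcal E/I_0$. The pull-back of $\mathcal E$ along $\tau$ is a semisplit extension, with class $[\tau]\in KK^1(\Oo_D\ox\Oo_D,I_0)$.

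Each $\Ww_n$ is a finite union of cosets $\{(f,ga_e^k,e):k\in\ZZ\}$. Fix a base point $(f,g,e)$ in each coset. Define $\epsilon\colon\Ww\to\{\pm1\}$ to be $1$ where $k\ge0$ and $-1$ where $k<0$, and regard it as a multiplication operator on $\Hh$.

\begin{lem}\label{lem:fredholm}
The pair $(\Hh,\epsilon)$ is an odd Fredholm module over $I_0$.
\end{lem}

\begin{proof}
Let $w\in\Ww_0\cup\Ww_1$. We claim that $\epsilon(wy)=\epsilon(y)$, and that $\epsilon(yw)=\epsilon(y)$, for all but finitely many $y\in\Ww_n$ for which the product is defined. Left multiplication by $w$ carries cosets to cosets and shifts $k$ by a constant. The same is true of right multiplication by $w\in\Ww_0$.

Now let $w=(e,h,e')\in\Ww_1$, so that $h\in t_eG_v$ with $v=s(e)=r(e')$. Then $h^{-1}a_eh=a_v^{m_{\ol e}}$ and $a_{e'}=a_v^{m_{e'}}$. So for $k=k_0+lm_{e'}$ with $0\le k_0<m_{e'}$,
\[
ga_e^kh=(ga_e^{k_0}h)\,a_{e'}^{\,lm_{\ol e}}.
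\]
Since $m_{e'}$ and $m_{\ol e}$ are positive, $k$ and $lm_{\ol e}$ tend to $\pm\infty$ together. This proves the claim.

It follows that $[\epsilon,z]\Pi_n$ has finite rank whenever $z$ is a word in the $L_w$, the $R_w$ and their adjoints. The elements $z\Pi_0z'$ span a dense subspace of $I_0$, and $\epsilon$ commutes with $\Pi_0$. So $\epsilon$ commutes with $I_0$ modulo compact operators.
\end{proof}

Let $\nu\in KK^1(I_0,\CC)$ be the class of this module, and define
\begin{equation}\label{eq:Delta}
\Delta=[\tau]\cdot\nu\in KK^0(\Oo_D\ox\Oo_D,\CC).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:GBS}]
(i)$\Rightarrow$(ii). Define $i_n\colon B\ox B\to I_0$ by $i_n(b\ox b')=L(b)R(b')\Pi_n$, and put $\mu=i_0^*\nu$. On $\ell^2(G_e)\cong\ell^2(\ZZ)$, the generator of $B_e$ acts through $L$ as the shift, and the generator of $B_{\ol e}$ acts through $R$ as its inverse. The operator $\epsilon$ is a finite rank perturbation of the phase of the Dirac operator on the circle. So $\mu$ is the sum over $e$ of the Dirac classes of the antidiagonals in $B_e\ox B_{\ol e}\cong C(\TT^2)$. It is therefore a fundamental class for $B$ \cite{Kas88}.

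The homomorphism $\Kk\ox B\to I_0$ given by $k\ox b\mapsto L(k)R(b)$ pulls $\nu$ back to $\mu$. Precomposing it with $b\mapsto b\Pi_1$ in the first factor gives $i_1^*\nu=([D]\ox1)\cdot\mu$. The analogous homomorphism on $B\ox\Kk$ gives $i_1^*\nu=(1\ox[D])\cdot\mu$. Hence $D$ is symmetric for $\mu$.

These two homomorphisms extend by the same formulas to $\Tt\ox B$ and $B\ox\Tt$. The extended maps give morphisms of extensions into the extension defining $[\tau]$, and induce $1\ox\iota$ and $\iota\ox1$ on the quotients. By naturality, $\Delta$ satisfies \eqref{eq:compat}. So it is a fundamental class by Proposition~\ref{prop:lift}.

(ii)$\Rightarrow$(iii). Take $M=M'=\CC$ in the definition.

(iii)$\Rightarrow$(i). Suppose that $\Gg$ is not orientable. Identify $K_0(B)$ and $K_1(B)$ with $\ZZ^{\Gamma^1}$, using the units and the chosen generators. On $K_0$, the maps $\Ind_e$ and $\Res_e$ are multiplication by $1$ and $|m_e|$. On $K_1$, they are multiplication by $m_e$ and $\sgn(m_e)$. Let $M_i$ be edge reversal followed by the map $\Lambda_i$ of Theorem~\ref{thm:K}. Then
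\[
(M_0x)_e=x_e+x_{\ol e}-|m_e|\sum_{r(f)=r(e)}x_f,\qquad
(M_1^{\mathsf T}x)_e=x_e+x_{\ol e}-m_e\,y_{r(e)},
\]
where $y_v=\sum_{r(f)=v}\sgn(m_f)x_f$. In particular,
\begin{equation}\label{eq:mod2}
M_0\equiv M_1^{\mathsf T}\pmod 2.
\end{equation}

We compare the rational kernels of these two matrices. Let $b_1=\frac12|\Gamma^1|-|\Gamma^0|+1$. The kernel of $M_0$ contains the cycle space of $\Gamma$, which is defined by $x_{\ol e}=-x_e$ and $\sum_{r(f)=v}x_f=0$. So $\dim\ker M_0\ge b_1$.

Next, we claim that there is no nonzero family $(z_v)$ of rationals with
\begin{equation}\label{eq:signs}
\sgn(m_ez_{r(e)})=\sgn(m_{\ol e}z_{s(e)})\quad\text{for all }e.
\end{equation}
Indeed, by connectedness no $z_v$ would vanish. Replacing $a_v$ by $a_v^{\sgn(z_v)}$ and $a_e$ by $a_e^{\sgn(m_ez_{r(e)})}$ would then make every $m_e$ positive.

If $M_1^{\mathsf T}x=0$, then $m_ey_{r(e)}=m_{\ol e}y_{s(e)}$ for all $e$, so $y=0$ by the claim. Thus $\ker M_1^{\mathsf T}$ is cut out of the space $\{x:x_{\ol e}=-x_e\}$ by the equations $y_v=0$. A linear relation $\sum_vz_vy_v=0$ on that space gives $z_{r(e)}\sgn(m_e)=z_{s(e)}\sgn(m_{\ol e})$ for all $e$, which implies \eqref{eq:signs}. So these equations are independent, and $\dim\ker M_1^{\mathsf T}=b_1-1$.

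Hence $\coker M_0$ has larger rank than $\coker M_1$. By \eqref{eq:mod2}, the two cokernels have the same dimension after tensoring with $\ZZ/2\ZZ$. So the torsion subgroup of $\coker M_1$ has strictly more cyclic summands of $2$-power order than that of $\coker M_0$.

By Theorem~\ref{thm:K}, $K_i(C^*(\Gg))\cong\coker M_i\oplus\ker M_{1-i}$. So $K_0(C^*(\Gg))$ and $K_1(C^*(\Gg))$ have non-isomorphic torsion subgroups. Since $B$ is commutative, \eqref{eq:toeplitz} shows that $C^*(\Gg)$ satisfies the universal coefficient theorem \cite{RS87}. The torsion subgroup of $K^0(C^*(\Gg))$ is therefore isomorphic to that of $K_1(C^*(\Gg))$, and (iii) fails.
\end{proof}

\begin{cor}
Let $\Gg$ be the loop of groups defining $BS(m,n)$. Then $C^*(\Gg)$ has a $K$-homology fundamental class of even degree if and only if $mn>0$. For all nonzero $m$ and $n$, there are isomorphisms $K^i(C^*(\Gg))\cong K_{1-i}(C^*(\Gg))$.
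\end{cor}

\begin{proof}
The first statement is Theorem~\ref{thm:GBS}. The matrices $M_i$ are square, so the two $K$-groups are finitely generated and have equal rank. The second statement now follows from the universal coefficient theorem.
\end{proof}

Thus for $mn<0$ the degree-preserving isomorphism of \cite[Theorem 7.2]{MR21} does not exist, and the two formulas in \cite[Corollary 7.3]{MR21} must be interchanged. The case $m=1$, $n=-1$ can be checked directly. There $C^*(\Gg)$ is a sum of two copies of the $C^*$-algebra of the Klein bottle group, so $K_0\cong\ZZ^2$ while $K^0\cong(\ZZ\oplus\ZZ/2\ZZ)^2$.

\end{document}
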